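\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}_c}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathrm L}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Isoperimetric profiles of measure sub-quotients\\ and of dense subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

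\begin{document}
\maketitle

\begin{abstract}
Delabie, Koivisto, Le Maître and Tessera showed that the $\ell^p$-isoperimetric profile is monotone under $\LL^p$ measure quotients, and under those $\LL^p$ measure sub-quotients which are at most $m$-to-one. We remove the last hypothesis, for all $1\leq p<\infty$ and for sublinear integrability as well. In fact, neither an invariant measure nor a fundamental domain for the target group is needed: it is enough that one probability measure can be transported to its translates along orbits. For $p=2$, the return probability is monotone too.

As an application we answer a second question of the same authors. In any locally compact Polish group, the profile of a finitely generated discrete subgroup dominates that of a finitely generated dense subgroup. This rests on an equidecomposition theorem for amenable dense subgroups. In the other direction, we show that monotonicity fails for weak sub-quotients if transport is relaxed to covering.
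\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Ornstein and Weiss \cite{OW}, measure equivalence does not distinguish between infinite amenable groups. Geometry reappears when the coupling is required to move points by an integrable amount, as Austin and Bowen showed for asymptotic cones of nilpotent groups and for volume growth \cite{Aus}. Delabie, Koivisto, Le Maître and Tessera \cite{DKLMT} developed this into a general theory, whose main rigidity theorem concerns the isoperimetric profile.

Throughout, $\Gamma$ and $\Lambda$ are infinite groups with finite symmetric generating sets $S_\Gamma$ and $S_\Lambda$, word length is written $|\cdot|$, and $1\leq p<\infty$. The \emph{$\ell^p$-isoperimetric profile} of $\Gamma$ is
\[
j_{p,\Gamma}(n)=\sup_{0<|\supp f|\leq n}\frac{\norm f_p}{\norm{\nabla f}_p},
\qquad\text{where}\quad
\norm{\nabla f}_p^p=\sum_{s\in S_\Gamma}\sum_{g\in\Gamma}|f(sg)-f(g)|^p .
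\]
It is finite, positive and non-decreasing, and it is unbounded exactly when $\Gamma$ is amenable. We write $a\preccurlyeq b$ if $a(n)\leq Cb(Cn)$ for some $C$ and all large $n$.

A \emph{measure sub-quotient coupling} from $\Gamma$ to $\Lambda$ is a standard $\sigma$-finite measure space $(\Omega,\mu)$ with commuting measure-preserving actions of the two groups, denoted by $*$. The $\Gamma$-action is required to be free and to have a Borel fundamental domain. The $\Lambda$-action is required to have a fundamental domain $X_\Lambda$ of finite measure. For $x\in X_\Lambda$, let $\gamma\cdot x$ be the point of $X_\Lambda$ in the $\Lambda$-orbit of $\gamma*x$, and let $d_{S_\Lambda}$ be the Schreier graph distance on $\Lambda$-orbits. The coupling is \emph{$\varphi$-integrable} if for each $\gamma$ there is $c_\gamma>0$ with
\[
\int_{X_\Lambda}\varphi\bigl(d_{S_\Lambda}(\gamma\cdot x,\gamma*x)/c_\gamma\bigr)\,d\mu(x)<\infty .
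\]
It is a \emph{subgroup} coupling if $\Lambda$ acts freely, a \emph{quotient} coupling if $\Gamma$ has a fundamental domain of finite measure, and a \emph{measure equivalence} coupling if both hold. It is \emph{at most $m$-to-one} if for all $x\in X_\Lambda$ and $\lambda\in\Lambda$, at most $m$ elements $\gamma$ satisfy $\gamma*x\in\lambda*X_\Lambda$.

The main theorem of \cite{DKLMT} (Theorems 1.1, 4.3 and 4.4 there) applies to couplings that are either quotient couplings or at most $m$-to-one. It gives $j_{p,\Lambda}\preccurlyeq j_{p,\Gamma}$ if the coupling is $\LL^p$. It gives $\varphi\circ j_{1,\Lambda}\preccurlyeq j_{1,\Gamma}$ if the coupling is $\varphi$-integrable and both $\varphi$ and $t/\varphi(t)$ are non-decreasing. Three problems about its scope are left open there.
\begin{enumerate}[(a)]
\item Is the $m$-to-one hypothesis necessary \cite[Rem.~4.6]{DKLMT}?
\item Does the theorem extend to \emph{weak} sub-quotients, for which $X_\Lambda$ is replaced by a set of finite measure that meets almost every $\Lambda$-orbit \cite[Rem.~2.12]{DKLMT}?
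\item In particular, does it hold when $\Gamma$ is a discrete subgroup and $\Lambda$ a dense subgroup of a unimodular locally compact Polish group \cite[Rem.~2.12]{DKLMT}?\footnote{The question there is whether the profile of $\Gamma$ is the smaller one. We read this in terms of Følner functions, which is the direction of the main theorem.}
\end{enumerate}
This paper answers the three of them.

\subsection{Monotonicity of the isoperimetric profile}

\paragraph{Earlier work.}
The theorem of \cite{DKLMT} was extended to locally compact groups by Paucar \cite{Pau}, for subgroup couplings with a coarse $m$-to-one hypothesis, and by Correia and Paucar \cite{CP} for measure equivalence. Correia showed that the critical integrability is not attained \cite{Cor1}, and Jiao found the iterated-logarithmic thresholds for free abelian groups \cite{Jia}.

The closest result to ours is Correia's recent generalization of Jiao's method \cite[Thm.~A]{Cor2}. It is the case of Theorem \ref{thm:tail} below in which $p=1$, the groups are amenable, and the coupling is a measure subgroup coupling. This already disposes of (a) in that case, although the consequence is stated in \cite[Cor.~E]{Cor2} under regularity assumptions. That paper does not treat $p>1$, and it names the lack of freeness as the main obstacle to treating quotients and sub-quotients.

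\paragraph{A general monotonicity result.}
We work with a wider class of couplings. A \emph{transport coupling} is a space with commuting actions of $\Gamma$ and $\Lambda$, the first one free with a fundamental domain, together with a probability measure $\nu$. We ask that $\nu$ can be moved to each translate $\gamma*\nu$ by cutting it into pieces and translating the pieces by elements of $\Lambda$. The mass of the piece moved by $h\in\Lambda$ is denoted by $\theta_\gamma(h)$, and integrability refers to the probability measures $\theta_\gamma$ (see Definition \ref{def:coupling}). No measure is assumed to be invariant, and the $\Lambda$-action is arbitrary. Every measure sub-quotient coupling gives a transport coupling with the same integrability.

\begin{thmintro}\label{thm:main}
Let $1\leq p<\infty$, and let $\varphi\colon(0,\infty)\to(0,\infty)$ be such that $\varphi$ and $t\mapsto t^p/\varphi(t)$ are non-decreasing. Suppose that there is a $\varphi$-integrable measure sub-quotient coupling, or more generally a $\varphi$-integrable transport coupling, from $\Gamma$ to $\Lambda$. Then there is $C>0$ such that
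\[
\varphi\bigl(j_{p,\Lambda}(n)\bigr)\leq C\,j_{p,\Gamma}(n)^p\qquad\text{for all }n\geq1 .
\]
\end{thmintro}

The cases $\varphi(t)=t^p$ and $p=1$ give the two conclusions of the theorem of \cite{DKLMT}, so the answer to (a) is no. Note also that the variable $n$ is not rescaled. This is because $j_{p,\Gamma}(2n)=O(j_{p,\Gamma}(n))$ for every $p$ (Proposition \ref{prop:doubling}). For $p=1$ this property is due, in a sharper form, to Mukherjee \cite{Muk}; see \cite[Thm.~1.5]{Cor2}. Theorem \ref{thm:main} comes from an inequality in which no integrability is assumed.

\begin{thmintro}\label{thm:tail}
For every transport coupling from $\Gamma$ to $\Lambda$ and every $1\leq p<\infty$, there is $C>0$ such that for all $n\geq1$,
\[
\frac1{j_{p,\Gamma}(n)^p}\leq C\sum_{s\in S_\Gamma}\sum_{h\in\Lambda}\theta_s(h)\,\min\Bigl(1,\frac{|h|}{j_{p,\Lambda}(n)}\Bigr)^p .
\]
\end{thmintro}

\paragraph{Return probability.}
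Let $q^\Gamma_t$ be the probability that the continuous-time simple random walk on $\Gamma$ is at its starting point at time $t$. The usual comparison between $q^\Gamma$ and $j_{2,\Gamma}$ needs regularity assumptions (see \cite{BPS}). The following result needs none. It extends the theorem of Pittet and Saloff-Coste for subgroups \cite{PS}.

\begin{thmintro}\label{thm:return}
If there is an $\LL^2$ transport coupling from $\Gamma$ to $\Lambda$, then there is $C>0$ such that $q^\Lambda_{Ct}\leq Cq^\Gamma_t$ for all $t>0$.
\end{thmintro}

\subsection{Dense subgroups and cobounded actions}

We answer (c) positively, and without unimodularity. Call a map $u$ from $\Gamma$ to a metric space $X$ \emph{regular} if it is Lipschitz for the left-invariant word metric and $\sup_{x}|u\inv(B(x,R))|<\infty$ for every $R$.

\begin{thmintro}\label{thm:dense}
Suppose that one of the following holds.
\begin{enumerate}[(i)]
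\item $\Gamma$ is a discrete subgroup of a locally compact Polish group $G$, and there is a homomorphism $\Lambda\to G$ with dense image.
\item $\Gamma$ is amenable and has a regular map to a proper metric space $X$, on which $\Lambda$ acts coboundedly by isometries.
\end{enumerate}
Then for every $1\leq p<\infty$ there is $C>0$ such that $j_{p,\Lambda}(n)\leq Cj_{p,\Gamma}(n)$ for all $n\geq 1$. Moreover $q^\Lambda_{Ct}\leq Cq^\Gamma_t$ for some $C>0$ and all $t>0$.
\end{thmintro}

The action in (ii) need not be proper. When $X$ is a Cayley graph of $\Lambda$, one recovers monotonicity under regular maps \cite[Cor.~5.6]{DKLMT}. Monotonicity under subgroups and quotients \cite{Ers,Tes} is contained in (i). The main ingredient is the following equidecomposition theorem.

\begin{thmintro}\label{thm:balanced}
Let $G$ be a locally compact Polish group, and let $\Lambda_0\leq G$ be a countable dense subgroup which is amenable as an abstract group. There is a compactly supported probability measure $\nu$ on $G$ with the following property. For every compact $C\subseteq G$ there is a finite $F\subseteq\Lambda_0$ such that, for each $c\in C$, one can write
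\[
\nu=\sum_{h\in F}\nu_h\qquad\text{and}\qquad\nu c=\sum_{h\in F}h\nu_h
\]
with positive measures $\nu_h$. Here $\nu c$ and $h\nu_h$ denote right and left translates.
\end{thmintro}

This is reminiscent of Laczkovich's theorem \cite{Lac}. There the sets are given and the translations are chosen generically. Here the translations are given, with no Diophantine property, and the measure is chosen to fit them.

\subsection{Weak sub-quotients}

No integrability condition for weak sub-quotients is fixed in \cite{DKLMT}. Let $A$ be the set of finite measure that replaces $X_\Lambda$. There are two natural candidates, and both reduce to the usual $\LL^p$ condition when $A$ is a fundamental domain. One can ask that the normalized restriction of $\mu$ to $A$ defines an $\LL^p$ transport coupling. Then Theorem \ref{thm:main} answers (b) positively. Or one can ask only for the \emph{$\LL^p$ covering condition}: for each $\gamma$, the function $x\mapsto d_{S_\Lambda}(\gamma*x,A)$ lies in $\LL^p(A,\mu)$. Then the answer is negative in a strong sense.

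\begin{thmintro}\label{thm:cover}
Let $\Gamma$ be any infinite finitely generated group.
\begin{enumerate}[(i)]
\item If balls of radius $r$ in $\Lambda$ have at least $cr^d$ elements for some $c>0$, and $p<d$, then there is a weak sub-quotient coupling from $\Gamma$ to $\Lambda$ satisfying the $\LL^p$ covering condition.
\item There is a weak sub-quotient coupling from $\Gamma$ to the Baumslag--Solitar group $\mathrm{BS}(1,2)$ satisfying the $\LL^\infty$ covering condition.
\end{enumerate}
\end{thmintro}

Thus the covering condition does not even force $\Gamma$ to be amenable when $\Lambda$ is. In Theorem \ref{thm:dense}(i), covering is immediate from compactness, but Theorem \ref{thm:cover} shows that it is not enough. This is why Theorem \ref{thm:balanced} is needed.

\subsection{Plan of the paper}

Section \ref{sec:couplings} introduces transport couplings. Section \ref{sec:mono} proves Theorems \ref{thm:main}, \ref{thm:tail} and \ref{thm:return}. Section \ref{sec:dense} proves Theorem \ref{thm:balanced} and deduces Theorem \ref{thm:dense}. Section \ref{sec:cover}, which is independent of the others, proves Theorem \ref{thm:cover}.

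\section{Transport couplings}\label{sec:couplings}

\begin{convention}
Measures are positive and Borel. The push-forward of a measure $\sigma$ by a group element $g$ is written $g*\sigma$. We set $\varphi(0)=0$.
\end{convention}

\subsection{Transports along orbits}

\begin{definition}
Let a countable group $P$ act in a Borel way on a standard Borel space $\Omega$, and let $\sigma,\tau$ be probability measures on $\Omega$. A \textbf{transport} from $\sigma$ to $\tau$ is a family of measures $(\sigma_h)_{h\in P}$ such that
\[
\sum_h\sigma_h=\sigma\qquad\text{and}\qquad\sum_hh*\sigma_h=\tau .
\]
Its \textbf{law} is the probability measure $h\mapsto\sigma_h(\Omega)$ on $P$. For a finite set $F\subseteq P$, we write $\sigma\xrightarrow{F}\tau$ if there is a transport whose law is supported in $F$. We write $\sigma\sim_P\tau$ if this holds for some finite $F$.
\end{definition}

\begin{lemma}\label{lem:rules}
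Suppose that $\Omega$ is Polish and that $P$ acts by homeomorphisms.
\begin{enumerate}[(i)]
\item If $\sigma\xrightarrow F\tau\xrightarrow{F'}\upsilon$, then $\tau\xrightarrow{F\inv}\sigma$ and $\sigma\xrightarrow{F'F}\upsilon$. In particular $\sim_P$ is an equivalence relation.
\item Let $(\sigma_t)$ and $(\tau_t)$ be measurable families indexed by a probability space. If $\sigma_t\xrightarrow F\tau_t$ for all $t$, with the same $F$, then $\int\sigma_t\,dt\xrightarrow F\int\tau_t\,dt$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Strassen's theorem \cite[Thm.~11]{Str}. It says that $\sigma$ and $\tau$ are the marginals of a probability measure on a given closed set $R\subseteq\Omega^2$ if and only if, for every open $O$,
\[
\tau(O)\leq\sigma(\{x:(x,y)\in R\text{ for some }y\in O\}).
\]
Take for $R$ the union of the graphs of the elements of $F$. A measure on $R$ splits into measures on these graphs. Hence $\sigma\xrightarrow F\tau$ if and only if $\tau(O)\leq\sigma(F\inv*O)$ for every open $O$. This condition passes to compositions and to integrals. Finally, a transport is reversed by moving $h*\sigma_h$ by $h\inv$.
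\end{proof}

\subsection{Couplings and integrability conditions}

\begin{definition}\label{def:coupling}
A \textbf{transport coupling} from $\Gamma$ to $\Lambda$ consists of a standard Borel space $\Omega$ with commuting Borel actions of $\Gamma$ and $\Lambda$, a probability measure $\nu$ on $\Omega$, and for each $\gamma\in\Gamma$ a transport from $\nu$ to $\gamma*\nu$ for the $\Lambda$-action, whose law is denoted by $\theta_\gamma$. The $\Gamma$-action is required to be free and to have a Borel fundamental domain $X_\Gamma$.

The coupling is \textbf{$\varphi$-integrable} if for each $\gamma$ there is $c_\gamma>0$ with $\sum_h\varphi(|h|/c_\gamma)\theta_\gamma(h)<\infty$. It is $\LL^p$ if this holds for $\varphi(t)=t^p$, and $\LL^\infty$ if each $\theta_\gamma$ is finitely supported.
\end{definition}

\begin{proposition}\label{prop:subquotient}
Every $\varphi$-integrable measure sub-quotient coupling gives a $\varphi$-integrable transport coupling.
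\end{proposition}
\begin{proof}
Discard an invariant null set, so that freeness and the properties of the fundamental domains hold everywhere. Let $\nu$ be the normalized restriction of $\mu$ to $X_\Lambda$, and fix $\gamma$. For $x\in X_\Lambda$, choose measurably $h(x)\in\Lambda$ of least length with $\gamma*x=h(x)*(\gamma\cdot x)$. Let $\nu_h$ be the image under $x\mapsto\gamma\cdot x$ of the restriction of $\nu$ to $\{x:h(x)=h\}$. The induced action preserves $\nu$ \cite[\S2.3]{DKLMT}, so $\sum_h\nu_h=\nu$. By construction $\sum_hh*\nu_h=\gamma*\nu$. Finally $|h(x)|=d_{S_\Lambda}(\gamma\cdot x,\gamma*x)$.
\end{proof}

The following observation will replace the $m$-to-one hypothesis.

\begin{lemma}\label{lem:tight}
For every transport coupling and every $\delta>0$, there are a Borel set $W$ and an integer $M$ such that $\nu(W)\geq1-\delta$ and each set $\lambda*W$, for $\lambda\in\Lambda$, meets each $\Gamma$-orbit in at most $M$ points.
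\end{lemma}
\begin{proof}
Take $W=B*X_\Gamma$ for a large enough finite set $B\subseteq\Gamma$, and $M=|B|$. Since the actions commute, $\lambda*X_\Gamma$ is again a fundamental domain for $\Gamma$.
\end{proof}

\section{Monotonicity of the isoperimetric profile}\label{sec:mono}

\subsection{Overview of the proof}

As in \cite[\S4.3]{DKLMT}, we push a function $f$ on $\Lambda$ forward to $\Omega$ by means of $\ell^p$-sums, and then restrict to $\Gamma$-orbits. There are two differences. First, we push forward the \emph{measure} $f^p$, so that no structure on the $\Lambda$-orbits is needed. Second, we make no attempt to bound the supports of the resulting functions on $\Gamma$, which may be infinite. Lemma \ref{lem:tight} shows that most of their mass lies on sets of size $M|\supp f|$, and a truncation shows that this is enough.

Inversion exchanges left and right translations, so $j_{p,\Lambda}$ can also be computed with the right gradient $\nabla^r$. Writing $f_h(\lambda)=f(\lambda h\inv)$, the triangle inequality gives
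\begin{equation}\label{eq:disp}
\norm{f-f_h}_p\leq\min\bigl(2\norm f_p,\ |h|\norm{\nabla^rf}_p\bigr).
\end{equation}
Since $\norm{\nabla|f|}_p\leq\norm{\nabla f}_p$, it is enough to consider non-negative functions.

\subsection{The induction technique}

The first lemma uses the truncation familiar from Nash and Faber--Krahn inequalities \cite{BCLS}.

\begin{lemma}\label{lem:trunc}
Let $u\in\ell^p(\Gamma)$ be non-negative, let $N\geq1$ be an integer, and let $Y\subseteq\Gamma$ have at most $N$ elements. Then
\[
\norm u_p\leq j_{p,\Gamma}(2N)\norm{\nabla u}_p+2\norm{u\one_{\Gamma\setminus Y}}_p .
\]
\end{lemma}
\begin{proof}
Choose $t\geq0$ with $|\{u>t\}|<2N\leq|\{u\geq t\}|$, and write $u=(u-t)_++\min(u,t)$. The first term is supported on fewer than $2N$ points, and its gradient is dominated by that of $u$. Its norm is therefore at most $j_{p,\Gamma}(2N)\norm{\nabla u}_p$. At least $N$ points outside $Y$ satisfy $u\geq t$, so
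\[
\sum_Y\min(u,t)^p\leq Nt^p\leq\norm{u\one_{\Gamma\setminus Y}}_p^p .
\]
Hence $\norm{\min(u,t)}_p^p\leq2\norm{u\one_{\Gamma\setminus Y}}_p^p$.
\end{proof}

\begin{proposition}\label{prop:induction}
For every transport coupling there is an integer $M$ such that every $f\colon\Lambda\to[0,\infty)$ with $\norm f_p=1$ and $|\supp f|\leq n$ satisfies
\[
1\leq2^p\,j_{p,\Gamma}(2Mn)^p\sum_{s\in S_\Gamma}\sum_{h\in\Lambda}\theta_s(h)\norm{f-f_h}_p^p .
\]
\end{proposition}
\begin{proof}
Let $W$ and $M$ be given by Lemma \ref{lem:tight} for $\delta=4^{-p}$. Identify $\Omega$ with $\Gamma\times X_\Gamma$. Choose a finite measure $m_0$ on $X_\Gamma$ with respect to which the projections of the countably many measures $\lambda*\nu$ are absolutely continuous. Let $m$ be the product of the counting measure and $m_0$. Then $m$ is $\Gamma$-invariant and $\lambda*\nu\ll m$ for all $\lambda$. Define
\[
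\sigma=\sum_{\lambda\in\Lambda}f(\lambda)^p\,\lambda*\nu
\qquad\text{and}\qquad
u=\Bigl(\frac{d\sigma}{dm}\Bigr)^{1/p}.
\]
The function $u$ has norm $1$ in $\LL^p(m)$.

We first bound its gradient. Fix $s\in S_\Gamma$, and let $(\nu_h)$ be the transport from $\nu$ to $s*\nu$. Let $w_{\lambda,h}$ be the density of $\lambda*\nu_h$, so that $\int w_{\lambda,h}\,dm=\theta_s(h)$. Since the actions commute,
\[
\sigma=\sum_{\lambda,h}f(\lambda)^p\,\lambda*\nu_h,
\qquad
s*\sigma=\sum_{\lambda,h}f(\lambda)^p\,(\lambda h)*\nu_h=\sum_{\lambda,h}f_h(\lambda)^p\,\lambda*\nu_h .
\]
The density of $s*\sigma$ is $(s*u)^p$, where $s*u(\omega)=u(s\inv*\omega)$. So at almost every point, $u$ and $s*u$ are the $\ell^p(\Lambda^2)$-norms of the vectors $(f(\lambda)w_{\lambda,h}^{1/p})$ and $(f_h(\lambda)w_{\lambda,h}^{1/p})$. The triangle inequality gives
\[
|u-s*u|^p\leq\sum_{\lambda,h}|f(\lambda)-f_h(\lambda)|^p\,w_{\lambda,h}.
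\]
Integrating, we obtain
\begin{equation}\label{eq:grad}
\norm{u-s*u}_{\LL^p(m)}^p\leq\sum_h\theta_s(h)\norm{f-f_h}_p^p .
\end{equation}

Next we locate the mass of $u$. The set $Y=(\supp f)*W$ meets each $\Gamma$-orbit in at most $Mn$ points. For $\lambda\in\supp f$ we have $(\lambda*\nu)(Y)\geq\nu(W)$. Thus $\sigma(\Omega\setminus Y)\leq4^{-p}$, that is, $\norm{u\one_{\Omega\setminus Y}}_{\LL^p(m)}\leq1/4$.

For $m_0$-almost every $x$, the function $g\mapsto u(g*x)$ lies in $\ell^p(\Gamma)$. Apply Lemma \ref{lem:trunc} to it with the set $\{g:g*x\in Y\}$, and take norms in $\LL^p(m_0)$. By Minkowski's inequality and the symmetry of $S_\Gamma$,
\[
1\leq j_{p,\Gamma}(2Mn)\Bigl(\sum_{s\in S_\Gamma}\norm{u-s*u}_{\LL^p(m)}^p\Bigr)^{1/p}+\frac12 .
\]
Together with \eqref{eq:grad}, this proves the proposition.
\end{proof}

\subsection{The profile is doubling}

The next result removes the factor $2M$. The second half of its proof adapts Freiman's argument on sets of very small doubling \cite{Fre}.

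\begin{proposition}\label{prop:doubling}
There is $C>0$, depending on $p$ and $(\Gamma,S_\Gamma)$, such that $j_{p,\Gamma}(2n)\leq Cj_{p,\Gamma}(n)$ for all $n\geq1$.
\end{proposition}
\begin{proof}
Write $j=j_{p,\Gamma}$. It is enough to prove $j(\lfloor1.01n\rfloor)\leq C'j(n)$ with $C'$ independent of $n$. Indeed, for $n\geq200$ a bounded number of iterations then suffices, and the other values of $n$ are finite in number.

Let $f\geq0$ have support $A$, with $n<|A|\leq1.01n$. Scale $f$ so that its $n$-th largest value is $1$, and put $u=\min(f,1)$. The function $f-u$ is supported on fewer than $n$ points, and the gradients of $u$ and $f-u$ are dominated by that of $f$. So it is enough to show that $\norm u_p\leq C''j(n)\norm{\nabla u}_p$. Note that $u=1$ on a set $B\subseteq A$ with $|B|\geq n$. Hence $n\leq\norm u_p^p\leq1.01n$.

For $g\in\Gamma$, let $v_g(x)=u(x)u(xg)$. Its support has $|A\cap Ag|$ elements. We have
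\[
v_g(sx)-v_g(x)=\bigl(u(sx)-u(x)\bigr)u(sxg)+u(x)\bigl(u(sxg)-u(xg)\bigr).
\]
Summing over $g$, $s$ and $x$ gives
\[
\sum_g\norm{v_g}_p^p=\norm u_p^{2p},\qquad
\sum_g\norm{\nabla v_g}_p^p\leq2^p\norm u_p^p\norm{\nabla u}_p^p .
\]
Let $Q=\{g:|A\cap Ag|>n\}$. This set is finite and symmetric, and it contains $e$. For $g\in Q$ use $\norm{v_g}_p\leq\norm u_p$, and for $g\notin Q$ use $\norm{v_g}_p\leq j(n)\norm{\nabla v_g}_p$. This yields
\[
\norm u_p^p\leq|Q|+\bigl(2j(n)\norm{\nabla u}_p\bigr)^p .
\]
If $|Q|\leq0.9n$, then $\norm u_p\leq20j(n)\norm{\nabla u}_p$ and we are done.

Suppose now that $|Q|>0.9n$. For $g\in Q$ we have $|A\setminus Ag|\leq0.01|A|$. So $|A\cap Ag|\geq(1-0.01k)|A|$ for $g\in Q^k$. Since $\sum_g|A\cap Ag|=|A|^2$, it follows that $|Q^5|\leq|A|/0.95<2|Q|$. For $g\in Q^4$, the subsets $gQ$ and $Q$ of $Q^5$ must therefore meet, and so $g\in Q^2$. Hence $H=Q^2$ is a finite subgroup, with $|H|>0.9n$. Now
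\[
\sum_{a\in A}|A\cap aH|=\sum_{h\in H}|A\cap Ah|\geq0.98|A||H| ,
\]
so some coset satisfies $|A\cap aH|\geq0.88n$. Then $|B\cap aH|\geq0.87n$ and $|A\setminus aH|\leq0.13n$.

Since $\Gamma$ is infinite, some $s\in S_\Gamma$ satisfies $saH\neq aH$, and these two cosets are disjoint. Thus at least $0.74n$ points $x\in B\cap aH$ have $sx\notin A$. This gives $\norm{\nabla u}_p^p\geq0.74n\geq\norm u_p^p/2$. As $j(n)\geq j(1)>0$, the proof is complete.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:tail}}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Choose $f\geq0$ on $\Lambda$ with $\norm f_p=1$, $|\supp f|\leq n$ and $\norm{\nabla^rf}_p\leq2/j_{p,\Lambda}(n)$. By \eqref{eq:disp}, we have $\norm{f-f_h}_p\leq2\min(1,|h|/j_{p,\Lambda}(n))$. Insert this in Proposition \ref{prop:induction}. By Proposition \ref{prop:doubling}, $j_{p,\Gamma}(2Mn)$ is at most a constant times $j_{p,\Gamma}(n)$.
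\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:subquotient}, it is enough to treat transport couplings. We have $\varphi(ct)\leq c^p\varphi(t)$ for $c\geq1$, so $\sum_h\varphi(|h|)\theta_s(h)$ is finite for every $s\in S_\Gamma$. Moreover
\[
\min(1,t/r)^p\leq\varphi(t)/\varphi(r)\qquad\text{for all }t\geq0,\ r>0 .
\]
For $t\geq r$ this is the monotonicity of $\varphi$, and for $t<r$ it is that of $t^p/\varphi(t)$. Apply this in Theorem \ref{thm:tail} with $t=|h|$ and $r=j_{p,\Lambda}(n)$.
\end{proof}

\subsection{Monotonicity of the return probability}

We lift the random walk on $\Gamma$-orbits to $\Omega\times\Lambda$, and compare spectral projections in the spirit of \cite{PS,BPS}.

\begin{proof}[Proof of Theorem \ref{thm:return}]
Let $W$ and $M$ be given by Lemma \ref{lem:tight} for $\delta=1/16$. Pick $s$ uniformly in $S_\Gamma$. Given $s$, pick $(\omega,h)\in\Omega\times\Lambda$ with law $\sum_h\nu_h\otimes\delta_h$, where $(\nu_h)$ is the transport from $\nu$ to $s*\nu$. Put $\omega'=s\inv*h*\omega$. Each of $\omega$ and $\omega'$ has law $\nu$ and is independent of $s$.

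Give $\Omega\times\Lambda$ the product of $\nu$ and the counting measure. The formulas
\[
T\xi(\omega,\lambda)=\E\bigl[\xi(\omega',\lambda h\inv)\mid\omega\bigr],\qquad
T^*\xi(\omega',\lambda)=\E\bigl[\xi(\omega,\lambda h)\mid\omega'\bigr]
\]
define Markov operators, which are mutually adjoint contractions of $\LL^2(\Omega\times\Lambda)$. They commute with left translations in the variable $\lambda$. Let $\Delta=1-(T+T^*)/2$ and $\xi_0=\one_W\otimes\delta_e$.

For a bounded Borel function $\phi$ on $\Omega$, put $\hat\phi(\omega,\lambda)=\phi(\lambda*\omega)$. By the independence noted above, $T$ and $T^*$ both send $\hat\phi$ to $\hat\psi$, where $\psi(\omega)=|S_\Gamma|\inv\sum_s\phi(s*\omega)$. Now $0\leq\xi_0\leq\widehat{\one_W}$, the set $W$ meets each $\Gamma$-orbit in at most $M$ points, and the heat kernel of $\Gamma$ is largest at the identity. Therefore $e^{-t\Delta}\xi_0\leq Mq_t^\Gamma$ almost everywhere, and
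\begin{equation}\label{eq:upper}
\langle e^{-t\Delta}\xi_0,\xi_0\rangle\leq Mq^\Gamma_t .
\end{equation}

Let $\Delta_\Lambda=1-|S_\Lambda|\inv\sum_{s\in S_\Lambda}s$ act on $\ell^2(\Lambda)$ by left translations. For $\eps>0$, let $\Pi$ be its spectral projection on $[0,\eps]$. Put $a=\Pi\delta_e$ and $N(\eps)=\norm a_2^2$. The function $a$ is real and symmetric, so $\norm{\nabla^ra}_2^2=\norm{\nabla a}_2^2\leq2|S_\Lambda|\eps N(\eps)$. Let $D=1+|S_\Lambda|\,\E|h|^2$, which is finite by assumption. By \eqref{eq:disp}, the vector $\xi=\one_\Omega\otimes a$ satisfies
\[
\langle\Delta\xi,\xi\rangle=\tfrac12\,\E\norm{a-a_h}_2^2\leq D\eps N(\eps).
\]
Let $\Pi'$ be the spectral projection of $\Delta$ on $[0,16D\eps]$. Then $\norm{\xi-\Pi'\xi}\leq\norm\xi/4$. Also $\norm{\xi-\one_W\otimes a}\leq\norm\xi/4$. The projection $1\otimes\Pi$ commutes with $\Pi'$ and sends $\xi_0$ to $\one_W\otimes a$. Hence
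\[
\norm{\Pi'\xi_0}\geq\norm{\Pi'(\one_W\otimes a)}\geq\tfrac12\norm\xi=\tfrac12N(\eps)^{1/2}.
\]
With \eqref{eq:upper} this gives $N(\eps)\leq4Me^{16D\eps t}q^\Gamma_t$ for all $\eps,t>0$. Since $N$ is the distribution function of the spectral measure of $\Delta_\Lambda$ at $\delta_e$, we conclude that
\[
q^\Lambda_{32Dt}=32Dt\int_0^\infty N(\eps)e^{-32Dt\eps}\,d\eps\leq8Mq^\Gamma_t .\qedhere
\]
\end{proof}

\section{Dense subgroups}\label{sec:dense}

Let $\Prob(G)$ be the set of compactly supported probability measures on a locally compact Polish group $G$. We write convolution as a product and identify $g$ with $\delta_g$. Countable subgroups $P\leq G$ act on $G$ by left translation. Thus $h\sigma\sim_P\sigma$ for $h\in P$, and
\begin{equation}\label{eq:right}
\sigma\xrightarrow F\tau\quad\Longrightarrow\quad\sigma\kappa\xrightarrow F\tau\kappa\qquad\text{for all }\kappa\in\Prob(G).
\end{equation}

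Say that $\nu\in\Prob(G)$ \textbf{$P$-absorbs} a set $C\subseteq G$ if there is a finite $F\subseteq P$ such that $\nu\xrightarrow F\nu c$ for all $c\in C$. If $\nu$ $P$-absorbs $C$ and $C'$, then it $P$-absorbs $CC'$. Indeed $\nu\xrightarrow{F'}\nu c'\xrightarrow F\nu cc'$ by \eqref{eq:right}. Theorem \ref{thm:balanced} asks for a measure that $\Lambda_0$-absorbs every compact set.

The model case is $G=\R$. There the uniform measure on $[0,\lambda]$, for a positive $\lambda\in\Lambda_0$, is a solution: it and all its translates project to the Haar measure of $\R/\lambda\Z$. We iterate this along a derived series. To pass from one step to the next, we must also show that the result does not depend on the choices, up to $\sim$.

\subsection{Solvable Lie groups}

Let $L$ be a connected solvable Lie group and $P\leq L$ a countable dense subgroup. Put $L_0=L$ and $L_{i+1}=\overline{[L_i,L_i]}$, so that $L_d=\{e\}$ for some $d$. By induction, $L_i$ is connected and $P\cap L_i$ is dense in it.

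Call a closed subgroup $H$ with $L_{i+1}\leq H\leq L_i$ \emph{admissible} if $H/L_{i+1}$ is discrete, $L_i/H$ is compact, and $H\subseteq PL_{i+1}$. Such an $H$ is normal in $L_i$. Admissible subgroups exist. Indeed $L_i/L_{i+1}\cong\R^a\times\mathbb T^b$, and by density we can pick $a$ elements of $P\cap L_i$ that project to a basis of $\R^a$. Together with $L_{i+1}$ they generate an admissible subgroup.

Call $\kappa\in\Prob(L_i)$ \emph{$H$-flat} if its image in $L_i/H$ is the Haar probability measure. Fix a Borel section $\varsigma\colon L_i/H\to L_i$ with relatively compact image. The image $\kappa_H$ of the Haar measure under $\varsigma$ is $H$-flat. If $\kappa$ is $H$-flat, then so are $\kappa\kappa'$ and $\kappa'\kappa$ for all $\kappa'\in\Prob(L_i)$.

\begin{definition}
A measure is \textbf{$P$-standard of level $i$} if it is a product $\kappa_{d-1}\cdots\kappa_i$, where each $\kappa_k\in\Prob(L_k)$ is flat for some admissible subgroup of $L_k$. The empty product is $\delta_e$. A measure is \textbf{$P$-standard} if it is $P$-standard of level $0$.
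\end{definition}

An automorphism $\alpha$ of $L$ takes $P$-standard measures to $\alpha(P)$-standard measures of the same level. Enlarging $P$ enlarges the class of standard measures.

\begin{lemma}\label{lem:lie}
Any two $P$-standard measures of level $i$ are related by $\sim_P$, and each of them $P$-absorbs every compact subset of $L_i$.
\end{lemma}
\begin{proof}
We use descending induction on $i$, the case $i=d$ being trivial. Let $\nu$ be $P$-standard of level $i+1$, and let $H\leq L_i$ be admissible.

For $g\in P$, the measure $g\inv\nu g$ is $P$-standard of level $i+1$. By induction, $\nu g=g(g\inv\nu g)\sim_P\nu$. So $\nu$ $P$-absorbs finite subsets of $P$. By induction it also $P$-absorbs compact subsets of $L_{i+1}$. Since $L_{i+1}$ is open in $H$ and $H\subseteq PL_{i+1}$, every compact subset of $H$ lies in a product of two such sets. Hence $\nu$ $P$-absorbs every compact subset of $H$.

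Let $C\subseteq L_i$ be compact. For $x\in C$, the element $x\varsigma(xH)\inv$ stays in a compact subset of $H$. By \eqref{eq:right}, there is a finite $F\subseteq P$ such that $\nu\varsigma(xH)\xrightarrow F\nu x$ for all $x\in C$. Integrating with Lemma \ref{lem:rules}(ii), we get
\begin{equation}\label{eq:flat}
\nu\kappa_H\xrightarrow F\nu\kappa\qquad\text{for every $H$-flat $\kappa$ supported in }C .
\end{equation}

Now let $\kappa$ be $H$-flat. When $c$ ranges over a compact subset of $L_i$, the measures $\kappa$ and $\kappa c$ are $H$-flat and supported in a fixed compact set. So \eqref{eq:flat} gives $\nu\kappa\xrightarrow{FF\inv}\nu\kappa c$ with $F$ independent of $c$. This is the second assertion.

For the first, let $\nu'$ be another $P$-standard measure of level $i+1$, and let $\kappa'$ be $H'$-flat with $H'\leq L_i$ admissible. The measure $\kappa\kappa'$ is both $H$-flat and $H'$-flat. By \eqref{eq:flat} for $H$ and for $H'$, and then by induction and \eqref{eq:right},
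\[
\nu\kappa\sim_P\nu\kappa\kappa'\sim_P\nu\kappa'\sim_P\nu'\kappa'.\qedhere
\]
\end{proof}

\subsection{Locally compact groups}

We use the following classical results.
\begin{itemize}
\item Every locally compact group has an open subgroup $U$ with a compact normal subgroup $K$ such that $U/K$ is a connected Lie group (Gleason--Yamabe; see \cite[\S4.6]{MZ}).
\item Every connected locally compact group has a largest compact normal subgroup (\cite{Iwa}, combined with the previous result).
\item A linear group in characteristic zero either contains a non-abelian free subgroup or is virtually solvable \cite[Thm.~1]{Tit}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
Let $L$ be the identity component of $G$. We write $\sim$ for $\sim_{\Lambda_0}$, and $m_K$ for the Haar probability measure of a compact subgroup $K$.

\medskip\noindent\emph{Step 1: reduction.}
The largest compact normal subgroup $K_0$ of $L$ is normal in $G$. Each finite measure on $G/K_0$ has a unique $K_0$-invariant lift to $G$. Lifting is additive, preserves compact support, and commutes with left and right translations. So it is enough to prove the theorem for $G/K_0$, and we may assume that $L$ has no non-trivial compact normal subgroup.

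Call a compact subgroup $K\leq G$ a \emph{complement} if it centralizes $L$ and $KL$ is open. Then $K\cap L$ is trivial, and $KL\cong K\times L$ as topological groups.

Complements exist. Take $U$ and $K$ as in the Gleason--Yamabe theorem. Then $L\leq U$, and $K\cap L$ is trivial. As both are normal in $U$, the groups $K$ and $L$ commute. The group $U/KL$ is connected and totally disconnected, so $U=KL$. This also shows that $L\cong U/K$ is a Lie group.

Conjugates and open subgroups of complements are complements. If $K$ and $K'$ are complements, then $K\cap K'$ is open in both. Indeed, $K'\cap KL$ is open in $K'$, hence compact. Its projection to $L$ is compact and central, hence trivial. So $K'\cap KL\subseteq K$.

For a complement $K$, let $P_K$ be the projection of $\Lambda_0\cap KL$ to $L$. It is dense in $L$, because $KL$ is open, and it is amenable as an abstract group. By the Tits alternative its image under the adjoint representation is virtually solvable. The kernel of that representation is central, so $P_K$ is virtually solvable. As $L$ is connected, finite index subgroups of $P_K$ are still dense. Therefore $L$ is solvable, and Lemma \ref{lem:lie} applies.

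\medskip\noindent\emph{Step 2: a fixed complement.}
Call a measure \emph{$K$-special} if it has the form $m_K\kappa$ with $\kappa\in\Prob(L)$ a $P_K$-standard measure. Suppose $\lambda=kl\in\Lambda_0$, with $k\in K$ and $l\in L$. Then $\lambda m_K\sigma=m_Kl\sigma$ for every measure $\sigma$ on $L$. Hence $\sigma\xrightarrow F\tau$ with $F\subseteq P_K$ implies $m_K\sigma\xrightarrow{\tilde F}m_K\tau$, where $\tilde F\subseteq\Lambda_0$ is a fixed lift of $F$. Moreover $m_K\kappa\,kl=m_K\kappa\,l$ for all $k\in K$ and $l\in L$. By Lemma \ref{lem:lie}, any two $K$-special measures are related by $\sim$, and each of them $\Lambda_0$-absorbs every compact subset of $KL$.

\medskip\noindent\emph{Step 3: changing the complement.}
We claim that special measures for any two complements are related by $\sim$. First let $K'$ be an open normal subgroup of a complement $K$. Let $\kappa$ be $P_{K'}$-standard, hence also $P_K$-standard. By density, each coset of $K'$ in $K$ has a representative $k$ such that $\lambda=kl$ lies in $\Lambda_0$ for some $l\in L$. Conjugation by $\lambda$ preserves $\Lambda_0$ and $K'$, and it acts on $L$ as conjugation by $l$. So $l$ normalizes $P_{K'}$, and $l\inv\kappa l$ is $P_{K'}$-standard. Step 2 for $K'$ gives
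\[
k\,m_{K'}\kappa=\lambda\,m_{K'}(l\inv\kappa l)\,l\inv\sim m_{K'}(l\inv\kappa l)\,l\inv\sim m_{K'}(l\inv\kappa l)\sim m_{K'}\kappa .
\]
Averaging over the finitely many cosets yields $m_K\kappa\sim m_{K'}\kappa$. By Step 2, this proves the claim for the pair $K,K'$.

Now let $K_1$ and $K_2$ be any two complements. Some open normal subgroup of $K_1$ is contained in the complement $K_1\cap K_2$, and is open and normal there too. So the claim holds for the pair $K_1,K_1\cap K_2$. By symmetry it holds for $K_2,K_1\cap K_2$, and hence for $K_1,K_2$.

\medskip\noindent\emph{Step 4: conclusion.}
Let $\nu$ be $K$-special. For $\lambda\in\Lambda_0$, the measure $\lambda\inv\nu\lambda$ is $\lambda\inv K\lambda$-special. By Step 3, $\nu\lambda=\lambda(\lambda\inv\nu\lambda)\sim\nu$. So $\nu$ $\Lambda_0$-absorbs finite subsets of $\Lambda_0$. By Step 2 it also $\Lambda_0$-absorbs compact subsets of $KL$. Since $KL$ is open and $\Lambda_0$ is dense, every compact subset of $G$ lies in a product of two such sets.
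\end{proof}

\subsection{From dense subgroups to \texorpdfstring{$\LL^\infty$}{L-infinity} couplings}

\begin{proposition}\label{prop:Linfty}
In both cases of Theorem \ref{thm:dense}, if $\Lambda$ is amenable then there is an $\LL^\infty$ transport coupling from $\Gamma$ to $\Lambda$.
\end{proposition}
\begin{proof}
In case (i), let $\nu$ be given by Theorem \ref{thm:balanced} for the image $\Lambda_0$ of $\Lambda$. Take $\Omega=G$, with $\Lambda$ acting by left translation and $\gamma*g=g\gamma\inv$. The $\Gamma$-action is free, and it has a Borel fundamental domain because $\Gamma$ is discrete. We have $\gamma*\nu=\nu\gamma\inv\sim_{\Lambda_0}\nu$, and a finite subset of $\Lambda_0$ lifts to a finite subset of $\Lambda$.

In case (ii), we adapt a construction of Shalom \cite[Thm.~2.1.2]{Sha}, also used in \cite[\S5.1]{DKLMT}. Let $G$ be the closure of the image of $\Lambda$ in the isometry group of $X$, and fix $x_0\in X$. Since $X$ is proper, $G$ is a locally compact Polish group and the sets $C_R=\{g:d(gx_0,x_0)\leq R\}$ are compact \cite[\S5.B]{CH}. Let $\nu$ be given by Theorem \ref{thm:balanced} for the image $\Lambda_0$ of $\Lambda$.

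Let $\mathcal V$ be the set of maps $v\colon\Gamma\to G$ such that, for every $y\in\Gamma$,
\begin{itemize}
\item $v(y)\inv v(ys)\in C_R$ for all $s\in S_\Gamma$;
\item at most $M$ elements $y'\in\Gamma$ satisfy $d(v(y)x_0,v(y')x_0)<1$.
\end{itemize}
For suitable $R$ and $M$ this set is not empty. Indeed, by coboundedness we can choose $v$ so that $y\mapsto v(y)x_0$ stays at bounded distance from the given regular map.

The set $\mathcal V$ is closed in $G^\Gamma$. The group $G$ acts on it by left multiplication, and $\Gamma$ acts by $(\gamma*v)(y)=v(\gamma\inv y)$. The subset $Z=\{v:v(e)=e\}$ is compact, and $\mathcal V\cong G\times Z$. In these coordinates
\[
\gamma*(g,z)=(g\,z(\gamma\inv),\gamma\cdot z)
\]
for a continuous action $\cdot$ of $\Gamma$ on $Z$. As $\Gamma$ is amenable, this action preserves a probability measure.

Let $B$ be the Polish space of injective maps $\Gamma\to[0,1]$, with the shift action and the product of Lebesgue measures. Let $\zeta$ be the resulting $\Gamma$-invariant product measure on $Z\times B$. Put $\Omega=\mathcal V\times B$, with $\Gamma$ acting diagonally and $\Lambda$ acting on $\mathcal V$ through $G$. The $\Gamma$-action is free.

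It also has a Borel fundamental domain. For $(v,b)\in\Omega$, each set $\{y:v(y)\in C_k\}$ is finite, because balls of $X$ are totally bounded. Take the least integer $k$ for which it is not empty, and select the element of it that minimizes $b$. The pairs for which $e$ is selected form a fundamental domain.

Finally, equip $\Omega\cong G\times Z\times B$ with $\nu\otimes\zeta$. By invariance of $\zeta$,
\[
\nu\otimes\zeta=\int\nu\otimes\delta_{\gamma\cdot(z,b)}\,d\zeta(z,b),\qquad
\gamma*(\nu\otimes\zeta)=\int\bigl(\nu z(\gamma\inv)\bigr)\otimes\delta_{\gamma\cdot(z,b)}\,d\zeta(z,b).
\]
The elements $z(\gamma\inv)$ lie in the compact set $C_{R|\gamma|}$, which $\nu$ $\Lambda_0$-absorbs. Lemma \ref{lem:rules}(ii) now gives a transport with finitely supported law between these two measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
If $\Lambda$ is amenable, combine Proposition \ref{prop:Linfty} with Theorems \ref{thm:main} and \ref{thm:return}. If it is not, then $j_{p,\Lambda}$ is bounded, and $q_t^\Lambda\leq e^{-ct}$ for some $c>0$ by Kesten's criterion. The conclusions then follow from $j_{p,\Gamma}(n)\geq j_{p,\Gamma}(1)>0$ and $q^\Gamma_t\geq e^{-t}$.
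\end{proof}

\section{Failure of monotonicity under the covering condition}\label{sec:cover}

\begin{proof}[Proof of Theorem \ref{thm:cover}(i)]
Let $\Lambda$ act freely on a standard probability space $(Y,m)$, preserving the measure. A locally finite Borel graph has a Borel maximal independent set \cite[\S4]{KST}. So for each integer $r\geq1$ there is a Borel set $Y_r\subseteq Y$ whose points are more than $2r$ apart in each orbit, and which is maximal with this property. Every point of $Y$ is within distance $2r$ of $Y_r$. The translates of $Y_r$ by elements of length at most $r$ are disjoint, so $m(Y_r)\leq c\inv r^{-d}$.

Choose an integer $b$ with $b^{d-p}>|S_\Gamma|$. Let $\Omega=Y\times\Gamma$ carry the product $\mu$ of $m$ and the counting measure. Let $\Lambda$ act on the first factor, and $\Gamma$ by left translation on the second. Put
\[
A=\bigsqcup_{g\in\Gamma}Y_{b^{|g|}}\times\{g\}.
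\]
This set meets every $\Lambda$-orbit, and $\mu(A)\leq c\inv\sum_i|S_\Gamma|^ib^{-di}<\infty$. The point $(y,\gamma g)$ is within distance $2b^{|g|+|\gamma|}$ of $A$. Therefore
\[
\int_Ad_{S_\Lambda}(\gamma*x,A)^p\,d\mu(x)\leq c\inv\bigl(2b^{|\gamma|}\bigr)^p\sum_{i\geq0}|S_\Gamma|^i\,b^{(p-d)i}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}(ii)]
Realize $\Lambda=\mathrm{BS}(1,2)$ as the subgroup of $G=\mathrm{PSL}_2(\R)$ generated by $z\mapsto2z$ and $z\mapsto z+1$. It acts coboundedly on the hyperbolic plane. So $\Lambda U=G$ for some relatively compact open set $U$.

The group $G$ contains discrete free subgroups of every finite rank. Write $\Gamma=F/N$ with $F$ such a subgroup, and let $\Omega=G/N$. As $G$ is unimodular, Haar measure induces a measure on $\Omega$ which is invariant under the left action of $\Lambda$ and the right action of $F/N$. The latter action is free and has a Borel fundamental domain.

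The image $A$ of $U$ in $\Omega$ has finite measure and meets every $\Lambda$-orbit. For $w\in F$, the compact set $\overline Uw\inv$ is covered by finitely many of the open sets $\lambda U$ with $\lambda\in\Lambda$. Hence, for each $\gamma\in\Gamma$, the function $x\mapsto d_{S_\Lambda}(\gamma*x,A)$ is bounded on $A$.
\end{proof}

Monotonicity therefore fails under the $\LL^\infty$ covering condition even between solvable groups. For instance, $\Gamma=(\Z/2\Z)\wr\Z^2$ has $j_{1,\Gamma}(n)$ of order $(\log n)^{1/2}$ \cite{Ers}, while $\mathrm{BS}(1,2)$ has profile of order $\log n$ \cite{Tes}.

\end{document}
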